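\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\prank}{prank}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\chr}{char}

\title{Approximately symmetric forms in low characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a $k$-linear form over $\F_p$ that is close in partition rank to each of its permutations must be close to a symmetric form. Tidor conjectured that this always holds, with polynomial bounds, and Mili\'cevi\'c found a counterexample for $p=2$ and $k=4$. We prove the conjecture whenever $p$ is odd or $k$ is odd. We then show that it fails for $p=2$ and every even $k\ge4$, which leaves no case undecided.
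\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A $k$-linear form $\alpha\colon V^k\to\F$ is \emph{$r$-approximately symmetric} if it differs from each of its permutations by a form of partition rank at most $r$. Such forms arise in the quantitative inverse theory of the Gowers norms. Gowers and Mili\'cevi\'c \cite{GM20} showed that the $k$-fold derivative of a bounded function on $\F_p^n$ with large $U^{k+1}$-norm correlates with the phase of a $k$-linear form, and the symmetry argument of Green and Tao \cite{GT08} shows that this form is approximately symmetric. To go on, one wants to replace it by a form that is exactly symmetric. When $p>k$ it is enough to average over all permutations. This is the range treated in \cite{GM20} and in the recent quasipolynomial inverse theorem of Mili\'cevi\'c \cite{Mil26}.

When $p\le k$ averaging is not available. Tidor \cite{Tid22} conjectured that, for all $p$ and $k$, an $r$-approximately symmetric $k$-linear form over $\F_p$ is nevertheless within partition rank $O_{p,k}(r^{O_{p,k}(1)})$ of a symmetric form, and he proved this for $k=3$. Mili\'cevi\'c \cite{Mil23} disproved the conjecture for $p=2$ and $k=4$ by exhibiting an approximately symmetric form on $\F_2^n$ at distance $\Omega(n^{1/3})$ from every symmetric form. He later showed \cite{Mil22} that no such example exists for $p=2$ and $k=5$, with a bound that is an iterated exponential in $r$. We are not aware of any further case with $k\ge\max(p,4)$ having been settled.

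In this paper we decide the conjecture for every pair $p,k$. Our first result says that the phenomenon found by Mili\'cevi\'c is confined to characteristic two and to even order.\footnote{Section~\ref{sec:background} contains the definitions needed for these statements.}

\begin{theorem}\label{thm:main}
Fix $k\ge2$. There exists $C_k$ such that the following holds. Let $V$ be a finite-dimensional vector space over a field $\F$, and suppose that $\chr\F\ne2$, or $k$ is odd, or $k=2$. If $r\ge1$ and $\alpha\colon V^k\to\F$ is an $r$-approximately symmetric $k$-linear form, then there is a symmetric $k$-linear form $\sigma$ with
\[\prank(\alpha-\sigma)\le(2r)^{C_k}.\]
\end{theorem}

Our second result gives a counterexample in each of the remaining cases.

\begin{theorem}\label{thm:counter}
Fix an even integer $k\ge4$. For all $n$, there is a $\binom{k-2}{k/2-1}$-approximately symmetric $k$-linear form $\alpha$ on $\F_2^n$ such that every symmetric $k$-linear form $\sigma$ satisfies
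\[\prank(\alpha-\sigma)\ge2^{-k/2-1}\sqrt n-2^k.\]
\end{theorem}

Thus Tidor's conjecture is false precisely when $p=2$ and $k\ge4$ is even. Even then it only fails at the last variable, by the following result, which is also the main step towards Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:partial}
Fix $k\ge2$. There exists $C_k$ such that the following holds over every field. Let $A$ be a proper subset of $[k]$, let $r\ge1$, and let $\alpha$ be a $k$-linear form with $\prank(g\alpha-\alpha)\le r$ for all $g\in\Sym_A$. Then there is an $\Sym_A$-invariant $k$-linear form $\sigma$ with $\prank(\alpha-\sigma)\le(2r)^{C_k}$.
\end{theorem}

Over $\F_2$, the cases $|A|=2$ and $(|A|,k)=(4,5)$ were obtained in \cite{Mil22} with iterated exponential bounds.

The form in Theorem~\ref{thm:counter} is explicit. It is
\begin{equation}\label{eq:example}
\alpha(x_1,\ldots,x_k)=\sum_{\substack{1\in T\subseteq[k]\\|T|=k/2}}\ \sum_{1\le i<j\le n}\ \prod_{t\in T}(x_t)_i\prod_{t\notin T}(x_t)_j.
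\end{equation}
For $k=4$ this is the form of \cite{Mil23}, for which Theorem~\ref{thm:counter} improves the exponent from $1/3$ to $1/2$.

Our proof of Theorem~\ref{thm:counter} draws in part on an idea that Berger, Sah, Sawhney, and Tidor \cite{BSST22}, building on Alon and Beigel \cite{AB01}, used to separate non-classical polynomials from classical ones. They symmetrize by ordering the coordinates instead of averaging. On a homogeneous set of coordinates an unknown polynomial becomes quasisymmetric in top degree, so its total derivative is a combination of ordered sums. These are then compared with a diagonal form, and the comparison turns on a coefficient that vanishes modulo $p$. The form \eqref{eq:example} is an ordered sum of this kind, and it is approximately symmetric because the coefficient of the diagonal form in $g\alpha-\alpha$ is even. To show that it is far from symmetric we also pass to a homogeneous configuration, although we find it greedily and not by Ramsey's theorem.

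A standard sorting of indices supplies the final step in the proof of Theorem~\ref{thm:partial}. The other steps of the positive results need a different argument. As in \cite{Mil22}, we add one variable at a time to the set in which $\alpha$ is exactly symmetric. We regard $g\mapsto g\alpha-\alpha$ as a cocycle and remove the products occurring in it one type at a time. Each type gives a cohomology class, and the only reason such a class can survive is that the sign of a permutation is a non-zero homomorphism to $\F_2$.

The exponents $C_k$ that we obtain grow quickly, and we expect that they are not needed.

\begin{conjecture}
The bounds in Theorems~\ref{thm:main} and~\ref{thm:partial} can be improved to $O_k(r)$.
\end{conjecture}

\medskip

\textbf{Structure of the paper:} Section~\ref{sec:background} recalls partition rank and some facts about cocycles, and Section~\ref{sec:tools} contains three lemmas about products of forms. Theorem~\ref{thm:partial} is proved in Section~\ref{sec:partial} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:counter}, which does not use Sections~\ref{sec:tools}--\ref{sec:main}, proves Theorem~\ref{thm:counter}.

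\medskip

\textbf{Notation:} We write $[k]=\{1,\ldots,k\}$ and $\Sym_A$ for the group of permutations of $A$, which fix every index outside $A$. The vectors of a representation $X$ fixed by a group $G$ form the space $X^G$. For $R\ge1$, the symbol $\poly(R)$ stands for a quantity that is at most $(2R)^{O_k(1)}$.

\section{Background on partition rank and cocycles}\label{sec:background}

Fix a field $\F$ and a finite-dimensional $\F$-vector space $V$. For a finite set $I$, let $M(I)$ be the space of multilinear forms in variables $x_i\in V$ indexed by $i\in I$, with $M(\emptyset)=\F$. A permutation $g$ maps $M(I)$ to $M(g(I))$ by $(g\alpha)(x)=\alpha((x_{g(i)})_{i\in I})$. A form in $M(I)$ is \textbf{symmetric} if it is fixed by $\Sym_I$.

\begin{definition}
Given a partition $\pi$ of $I$ into non-empty blocks, a \textbf{product} of type $\pi$ is a form $\prod_{B\in\pi}q_B$ with $q_B\in M(B)$. It \textbf{splits} a set $S\subseteq I$ if no block of $\pi$ contains $S$. The \textbf{partition rank} $\prank(\alpha)$ is the least number of products with at least two factors whose sum is $\alpha$.
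\end{definition}

This notion is due to Naslund \cite{Nas20}. By regrouping, one may assume that each product has exactly two factors. Under our convention a non-zero linear form has infinite partition rank.

\begin{definition}
For a subspace $U\le M(B)$, let $U^{(R)}$ be the span of those elements of $U$ that have partition rank at most $R$.
\end{definition}

Note that $U^{(R)}$ has a basis of forms of partition rank at most $R$. Hence each of its elements has partition rank at most $R\dim U$.

\begin{definition}
Let a finite group $G$ act linearly on an $\F$-vector space $X$. A \textbf{cocycle} is a map $c\colon G\to X$ with $c(gh)=c(g)+gc(h)$ for all $g,h\in G$. It is a \textbf{coboundary} if there is $\xi\in X$ with $c(g)=g\xi-\xi$ for all $g\in G$.
\end{definition}

We say that $G_1\times\cdots\times G_j$ acts \emph{factorwise} on $Y_1\otimes\cdots\otimes Y_j$ if $G_i$ acts through an action on $Y_i$. In this case the fixed space is $Y_1^{G_1}\otimes\cdots\otimes Y_j^{G_j}$. The next lemma consists of special cases of Shapiro's lemma and the K\"unneth formula (see \cite{Bro82}), and we include the short proofs.

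\begin{lemma}\label{lem:cohomology}
Let $c\colon G\to X$ be a cocycle. Then $c$ is a coboundary in each of the following cases.
\begin{enumerate}
\item[(a)] $X=\bigoplus_\omega X_\omega$, the group $G$ permutes the summands transitively, and for some $\omega$ the component $g\mapsto c(g)_\omega$ is a coboundary on the stabilizer $K$ of $\omega$.
\item[(b)] $G=G_1\times\cdots\times G_j$ acts factorwise on $X=Y_1\otimes\cdots\otimes Y_j$, and the restriction of $c$ to each $G_i$ is a coboundary.
\item[(c)] $\chr\F\ne2$, and $G=\Sym_{[j_1]}\times\cdots\times\Sym_{[j_s]}$ acts on $X=Y_1^{\otimes j_1}\otimes\cdots\otimes Y_s^{\otimes j_s}$ by permuting the tensor factors.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After subtracting a coboundary, we have $c(h)_\omega=0$ for $h\in K$. The cocycle identity then shows that $c(g)_{g\omega}$ depends only on $g\omega$, so we may define $\xi\in X$ by $\xi_{g\omega}=-c(g)_{g\omega}$. For $g,g'\in G$,
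\[(g'\xi-\xi)_{g'g\omega}=\big(c(g'g)-g'c(g)\big)_{g'g\omega}=c(g')_{g'g\omega}.\]

(b) By induction it suffices to treat $j=2$. After subtracting a coboundary, $c$ vanishes on $G_1$. For $g_1\in G_1$ and $g_2\in G_2$ we then have $g_1c(g_2)=c(g_1g_2)=c(g_2g_1)=c(g_2)$, so $c$ takes values in $Y_1^{G_1}\otimes Y_2$. Write $c(g_2)=g_2\xi-\xi$ on $G_2$, and let $P\colon Y_1\to Y_1^{G_1}$ be any linear projection. Since $P\otimes1$ commutes with $G_2$, we may replace $\xi$ by $(P\otimes1)\xi$. Now $\xi$ is fixed by $G_1$, and $c(g)=g\xi-\xi$ on all of $G$.

(c) Choose a basis of each $Y_i$. Then $G$ permutes the resulting basis of $X$, and the stabilizer of a basis vector is a product of symmetric groups. The corresponding coordinate of $c$ is a homomorphism from this stabilizer to $\F$. It is zero, as the stabilizer is generated by involutions and $\chr\F\ne2$. Now apply (a) to each orbit of basis vectors.
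\end{proof}

The cocycles that we meet will vanish on the stabilizer of a point, and we use this through the following statement.

\begin{proposition}\label{prop:young}
Let $\Sym_A$ act on $X=\bigoplus_\omega X_\omega$, permuting the summands, and let $c\colon\Sym_A\to X$ be a cocycle that vanishes on $\Sym_{A\setminus\{z\}}$ for some $z\in A$. Let $A_1,\ldots,A_j$ be a partition of $A$ into $j\ge2$ non-empty sets. Suppose that $K_0=\Sym_{A_1}\times\cdots\times\Sym_{A_j}$ stabilizes $\omega$ and acts factorwise on $X_\omega=Y_1\otimes\cdots\otimes Y_j$. Then $g\mapsto c(g)_\omega$ is a coboundary on $K_0$.
\end{proposition}

\begin{proof}
For $h\in\Sym_{A\setminus\{z\}}$ and $g\in\Sym_A$, the cocycle identity gives $c(ghg^{-1})=c(g)-ghg^{-1}c(g)$. So $c$ is a coboundary on the stabilizer of any point of $A$. Since $j\ge2$, each $\Sym_{A_i}$ lies in such a stabilizer. Take $\omega$-components and apply Lemma~\ref{lem:cohomology}(b).
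\end{proof}

\section{Symmetrization tools}\label{sec:tools}

We begin with symmetrization by ordering the coordinates. This operation does not respect partition rank in general, but it does respect factors that involve none of the permuted variables.

\begin{lemma}\label{lem:sort}
Let $\emptyset\ne A\subsetneq[k]$, and for $t\in[R]$ let $u_t\in M(C_t)$, where $\emptyset\ne C_t\subseteq[k]\setminus A$. Suppose that $\alpha\in M([k])$ satisfies $g\alpha-\alpha\in\sum_tu_t\cdot M([k]\setminus C_t)$ for all $g\in\Sym_A$. Then there is an $\Sym_A$-invariant form $\sigma$ with $\prank(\alpha-\sigma)\le R$.
\end{lemma}

\begin{proof}
Let $C=[k]\setminus A$ and pick a basis $e_1,\ldots,e_n$ of $V$. For $\gamma\in M([k])$ and $\mathbf i\in[n]^A$, let $\gamma_{\mathbf i}\in M(C)$ be obtained by setting $x_a=e_{i_a}$ for $a\in A$. Define $\sigma$ by $\sigma_{\mathbf i}=\alpha_{\mathbf i^\uparrow}$, where $\mathbf i^\uparrow$ is the non-decreasing rearrangement of $\mathbf i$. Then $\sigma$ is $\Sym_A$-invariant.

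For each $\mathbf i$ there is $g\in\Sym_A$ with $(\sigma-\alpha)_{\mathbf i}=(g\alpha-\alpha)_{\mathbf i}$, and this form lies in $\sum_tu_t\cdot M(C\setminus C_t)$. Multiplying by $\prod_{a\in A}(x_a)_{i_a}$ and summing over $\mathbf i$ gives $\sigma-\alpha\in\sum_tu_t\cdot M([k]\setminus C_t)$.
\end{proof}

The other two lemmas are quantitative versions of the familiar principle that forms of high rank behave like independent variables (see, e.g., \cite{ESS19,Mil22}). We do not regularize the factors. We only take a quotient by those of low rank, and this is what keeps the bounds polynomial. A bar denotes the image of a form in the relevant quotient.

\begin{lemma}\label{lem:evaluate}
Let $\emptyset\ne B\subseteq I$ and $U\le M(B)$. Suppose that $\sum_tq_tv_t+\gamma=0$, where $q_t\in U$ and $v_t\in M(I\setminus B)$, and $\gamma$ is a sum of at most $R$ products that split $B$. Then
\[\sum_t\ol q_t\otimes v_t=0\qquad\text{in }(U/U^{(R)})\otimes M(I\setminus B).\]
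\end{lemma}

\begin{proof}
Fix $y\in V^{I\setminus B}$. After the substitution $x_{I\setminus B}=y$, each product in $\gamma$ still has at least two factors that involve variables of $B$. So $\sum_tv_t(y)q_t=-\gamma(\cdot,y)$ is an element of $U$ of partition rank at most $R$, and $\sum_tv_t(y)\ol q_t=0$. An element of $(U/U^{(R)})\otimes M(I\setminus B)$ that vanishes at every $y$ is zero.
\end{proof}

The \textbf{shape} of a partition, or of a product of that type, is the non-increasing list of the sizes of its blocks. We order shapes lexicographically. Breaking a block into smaller blocks makes the shape strictly smaller.

\begin{lemma}\label{lem:shape}
Let $U_B\le M(B)$ for each non-empty $B\subseteq I$, and put $\ol U_B=U_B/U_B^{(R)}$. Suppose that
\[\sum_t\prod_{B\in\pi_t}q_{t,B}=0,\qquad q_{t,B}\in U_B,\]
where there are at most $R$ terms and each $\pi_t$ is a partition of $I$ of shape at most $\lambda$. Then for every partition $\pi$ of shape $\lambda$,
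\[\sum_{t:\pi_t=\pi}\ \bigotimes_{B\in\pi}\ol q_{t,B}=0\qquad\text{in }\bigotimes_{B\in\pi}\ol U_B.\]
\end{lemma}

\begin{proof}
We induct on the length of $\lambda=(\lambda_1,\lambda_2,\ldots)$. Let $B$ be a block of $\pi$ of size $\lambda_1$. No $\pi_t$ has a larger block, so each term either has $B$ as a block or splits $B$. By Lemma~\ref{lem:evaluate},
\[\sum_{t:B\in\pi_t}\ol q_{t,B}\otimes v_t=0,\qquad\text{where }v_t=\prod_{B'\in\pi_t\setminus\{B\}}q_{t,B'}.\]
If $B=I$ this is the claim. Otherwise let $\phi$ be a linear functional on $\ol U_B$. Then $\sum_{t:B\in\pi_t}\phi(\ol q_{t,B})v_t=0$ is a relation among at most $R$ products on $I\setminus B$ of shape at most $(\lambda_2,\lambda_3,\ldots)$. The inductive hypothesis gives
\[\sum_{t:\pi_t=\pi}\phi(\ol q_{t,B})\bigotimes_{B'\in\pi\setminus\{B\}}\ol q_{t,B'}=0.\]
Since $\phi$ was arbitrary, the claim follows.
\end{proof}

\section{Symmetry in a proper subset of the variables}\label{sec:partial}

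In this section we prove Theorem~\ref{thm:partial}, by induction on $k$ and then on $|A|$. There is nothing to prove if $|A|\le1$, so we assume that $|A|\ge2$. Fix $z\in A$ and $o\in[k]\setminus A$, and let
\[G=\Sym_A,\qquad H=\Sym_{A\setminus\{z\}}.\]

The index $o$ lets us tell the two factors of a product apart. We write each product with two factors as $qv$, where $q$ involves $x_o$, and we call the set of variables of $q$ the \emph{head} of the product. A family $\mc B$ of proper subsets of $[k]$ containing $o$ is \emph{admissible} if it is $G$-invariant and closed under passing to subsets that contain $o$. A form $\alpha$ is \emph{$(\mc B,R)$-controlled} if it is $H$-invariant and, for each $g\in G$, the form $g\alpha-\alpha$ is a sum of at most $R$ products with heads in $\mc B$.

\begin{proposition}\label{prop:head}
Assume Theorem~\ref{thm:partial} for forms in fewer than $k$ variables. Let $\mc B$ be an admissible family, some member of which meets $A$, and let $\alpha$ be $(\mc B,R)$-controlled. Then there are an admissible family $\mc B'\subsetneq\mc B$ and a form $\beta$ with $\prank(\beta)\le\poly(R)$ such that $\alpha-\beta$ is $(\mc B',\poly(R))$-controlled.
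\end{proposition}

\begin{proof}
Let $B_0$ be a largest member of $\mc B$ that meets $A$, and let $\mc O$ be its $G$-orbit. The members of $\mc O$ are maximal in $\mc B$, so $\mc B'=\mc B\setminus\mc O$ is admissible. Moreover, if $B\in\mc O$, then any product with head in $\mc B\setminus\{B\}$ splits $B$, because its head contains $o$ but does not contain $B$.

Put $c(g)=g\alpha-\alpha$. For each $g\in G$ fix a decomposition of $c(g)$ into at most $R$ products with heads in $\mc B$, using the empty decomposition when $g\in H$. Call a form \emph{negligible} if it is a sum of $\poly(R)$ products with heads in $\mc B'$. We need an $H$-invariant $\beta$ of partition rank $\poly(R)$ such that $c(g)-(g\beta-\beta)$ is negligible for all $g\in G$. There are two cases.

\medskip

\emph{Case 1: $A\subseteq B_0$.} Here $\mc O=\{B_0\}$, and $J=[k]\setminus B_0$ is non-empty and disjoint from $A$. Let $W\le M(J)$ be spanned by the second factors of all the chosen products with head $B_0$, so that $D=\dim W\le k!R$. Evaluations at points span the dual of $W$. Hence there are points $y_1,\ldots,y_D\in V^J$ and a basis $u_1,\ldots,u_D$ of $W$ such that $u_s(y_t)$ is $1$ for $s=t$ and $0$ otherwise. Define
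\[\Pi\gamma=\sum_{t=1}^D\gamma(\cdot,y_t)\,u_t\qquad\text{for }\gamma\in M([k]).\]
The map $\Pi$ commutes with $G$, and it fixes each chosen product with head $B_0$. It sends a product with head $B\in\mc B'$ to a sum of $D$ products with head $B\cap B_0\in\mc B'$. So $\beta=\Pi\alpha$ is $H$-invariant, has partition rank at most $D$, and $c(g)-(g\beta-\beta)=c(g)-\Pi c(g)$ is negligible.

\medskip

\emph{Case 2: $A\not\subseteq B_0$.} For $B\in\mc O$, let $U_B$ be spanned by all $G$-translates of first factors of the chosen products that lie in $M(B)$. Then $gU_B=U_{gB}$ and $\dim U_B\le D:=k!^2R$. Put $\ol U_B=U_B/U_B^{(3R)}$, and consider the representations
\[\widetilde X=\bigoplus_{B\in\mc O}U_B\otimes M([k]\setminus B),\qquad X=\bigoplus_{B\in\mc O}\ol U_B\otimes M([k]\setminus B).\]
Let $\mu\colon\widetilde X\to M([k])$ be given by multiplication. If $q\in M(B)$ has partition rank $\poly(R)$ and $B\in\mc O$, then any product $qv$ is negligible, since decomposing $q$ produces heads that are proper subsets of $B$. In particular,
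\begin{equation}\label{eq:kernel}
\mu\text{ maps the kernel of }\widetilde X\to X\text{ to negligible forms.}
\end{equation}

The products with heads in $\mc O$ in the decomposition of $c(g)$ define an element of $\widetilde X$. Let $\ol c(g)$ be its image in $X$. The identity $c(gh)-c(g)-gc(h)=0$ is a relation among at most $3R$ products. Applying Lemma~\ref{lem:evaluate} to it for each $B\in\mc O$ shows that $\ol c$ is a cocycle. This cocycle vanishes on $H$.

The stabilizer of $B_0$ in $G$ is $\Sym_{A\cap B_0}\times\Sym_{A\setminus B_0}$. It acts factorwise on $\ol U_{B_0}\otimes M([k]\setminus B_0)$, and both $A\cap B_0$ and $A\setminus B_0$ are non-empty. By Proposition~\ref{prop:young} and Lemma~\ref{lem:cohomology}(a), there is $\xi\in X$ with $\ol c(g)=g\xi-\xi$ for all $g\in G$. As $\ol c$ vanishes on $H$, the vector $\xi$ is $H$-invariant.

It remains to lift $\xi$ to an $H$-invariant form. Take a representative $B$ of each $H$-orbit in $\mc O$. Its stabilizer in $H$ is $H_1\times H_2$, where $H_1$ permutes $(A\setminus\{z\})\cap B$ and $H_2$ permutes $(A\setminus\{z\})\setminus B$. We can therefore write
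\[\xi_B=\sum_{t=1}^{D}\ol q_t\otimes v_t,\]
where $q_t\in U_B$, each $\ol q_t$ is fixed by $H_1$, and each $v_t$ is fixed by $H_2$. For $h\in H_1$ we have $hq_t-q_t\in U_B^{(3R)}$, so $\prank(hq_t-q_t)\le3RD$. Now $2\le|B|<k$, and $H_1$ does not move $o\in B$. So Theorem~\ref{thm:partial} provides an $H_1$-invariant $q_t'\in M(B)$ with $\prank(q_t-q_t')\le\poly(R)$.

The form $\beta_B=\sum_tq_t'v_t$ is fixed by $H_1\times H_2$, so we may set $\beta_{hB}=h\beta_B$ for $h\in H$. Then $\beta=\sum_{B\in\mc O}\beta_B$ is $H$-invariant and has partition rank at most $2^kD$. The corresponding translates of the tensors $\sum_tq_t\otimes v_t$ make up a preimage $\widetilde\xi\in\widetilde X$ of $\xi$, and $\beta-\mu\widetilde\xi$ is negligible by the choice of the $q_t'$. By \eqref{eq:kernel}, the form $c(g)-(g\mu\widetilde\xi-\mu\widetilde\xi)$ is negligible as well. Since $G$ preserves negligible forms, $c(g)-(g\beta-\beta)$ is negligible.
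\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
By the inductive hypothesis for the set $A\setminus\{z\}$, we can change $\alpha$ by a form of partition rank $\poly(r)$ to make it $H$-invariant. It is then $(\mc B,\poly(r))$-controlled, where $\mc B$ consists of all proper subsets of $[k]$ containing $o$. After at most $2^k$ applications of Proposition~\ref{prop:head}, we have changed $\alpha$ by a form of partition rank $\poly(r)$ in total, and it is $(\mc B,\poly(r))$-controlled for a family $\mc B$ none of whose members meets $A$. Now apply Lemma~\ref{lem:sort}, taking the $u_t$ to be the first factors of all the products in the decompositions of the forms $g\alpha-\alpha$.
\end{proof}

\section{Symmetry in all of the variables}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. Fix $z\in[k]$ and let
\[G=\Sym_{[k]},\qquad H=\Sym_{[k]\setminus\{z\}}.\]
Theorem~\ref{thm:partial} allows us to assume that $\alpha$ is $H$-invariant. No index is fixed by $G$, so we can no longer distinguish a head, and we organize products by their shape instead. For a shape $\lambda$ with at least two parts, say that $\alpha$ is \emph{$(\lambda,R)$-controlled} if it is $H$-invariant and each $g\alpha-\alpha$ with $g\in G$ is a sum of at most $R$ products of shape at most $\lambda$.

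\begin{proposition}\label{prop:shape}
Suppose that $\chr\F\ne2$, and assume Theorem~\ref{thm:main} for forms in fewer than $k$ variables. If $\alpha$ is $(\lambda,R)$-controlled, then there is an $H$-invariant form $\beta$ with $\prank(\beta)\le\poly(R)$ such that, for each $g\in G$, the form $g(\alpha-\beta)-(\alpha-\beta)$ is a sum of $\poly(R)$ products of shape strictly less than $\lambda$.
\end{proposition}

\begin{proof}
Put $c(g)=g\alpha-\alpha$ and fix a decomposition of each $c(g)$ as in the definition, using the empty one for $g\in H$. In this proof a form is \emph{negligible} if it is a sum of $\poly(R)$ products of shape less than $\lambda$. A product of shape $\lambda$ is negligible if one of its factors has partition rank $\poly(R)$. (If that factor is linear, then it is zero.)

For non-empty $B\subseteq[k]$, let $U_B$ be spanned by all $G$-translates of factors of the chosen products that lie in $M(B)$. Then $gU_B=U_{gB}$ and $\dim U_B\le D:=k\cdot k!^2R$. Put $\ol U_B=U_B/U_B^{(3R)}$ and
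\[\widetilde X=\bigoplus_\pi\bigotimes_{B\in\pi}U_B,\qquad X=\bigoplus_\pi\bigotimes_{B\in\pi}\ol U_B,\]
where $\pi$ runs over the partitions of $[k]$ of shape $\lambda$. The group $G$ permutes these summands transitively. Let $\mu\colon\widetilde X\to M([k])$ be given by multiplication. Choose a basis of each $U_B$ that extends a basis of $U_B^{(3R)}$. The kernel of $\widetilde X\to X$ is spanned by at most $k^kD^k$ tensor products of basis vectors, each with a factor in some $U_B^{(3R)}$. So \eqref{eq:kernel} holds in the present setting too.

The products of shape $\lambda$ in the decomposition of $c(g)$ define an element of $\widetilde X$, with image $\ol c(g)\in X$. Lemma~\ref{lem:shape}, applied to the relation $c(gh)-c(g)-gc(h)=0$, shows that $\ol c$ is a cocycle. It vanishes on $H$.

We claim that $\ol c$ is a coboundary. Fix $\pi$, let $K$ be its stabilizer in $G$, and let $K_0=\prod_{B\in\pi}\Sym_B$, which is normal in $K$. By Lemma~\ref{lem:cohomology}(a), it suffices to consider the cocycle $c_\pi(g)=\ol c(g)_\pi$ on $K$. Since $\pi$ has at least two blocks, Proposition~\ref{prop:young} lets us subtract a coboundary from $c_\pi$ so that it vanishes on $K_0$. Then for $g\in K$ and $h\in K_0$ we have $c_\pi(gh)=c_\pi(g)$ and, by normality, $hc_\pi(g)=c_\pi(hg)=c_\pi(g)$. Thus $c_\pi$ descends to a cocycle
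\[K/K_0\longrightarrow\bigotimes_{B\in\pi}\ol U_B^{\,\Sym_B}.\]
If two blocks $B,B'$ have the same size, then all elements of $G$ that map $B$ to $B'$ induce the same isomorphism $\ol U_B^{\,\Sym_B}\to\ol U_{B'}^{\,\Sym_{B'}}$. Under these identifications, $K/K_0$ is a product of symmetric groups that acts by permuting tensor factors. Lemma~\ref{lem:cohomology}(c) now proves the claim. This is the only direct use of the hypothesis $\chr\F\ne2$.

Write $\ol c(g)=g\xi-\xi$, so that $\xi\in X$ is $H$-invariant. For non-empty $B\subsetneq[k]$, put $H_B=\Sym_{B\setminus\{z\}}$ and $W_B=\ol U_B^{\,H_B}$. Each component $\xi_\pi$ is fixed by $\prod_{B\in\pi}H_B$, and therefore lies in $\bigotimes_{B\in\pi}W_B$. We next construct linear maps $L_B\colon W_B\to M(B)^{H_B}$ such that
\begin{equation}\label{eq:lift}
\prank(L_B(\ol q)-q)\le\poly(R)\qquad\text{whenever }q\in U_B\text{ and }\ol q\in W_B.
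\end{equation}
If $|B|=1$, then $\ol U_B=U_B$ and we take the inclusion. Otherwise, let $q\in U_B$ represent a member of a fixed basis of $W_B$. Then $\prank(hq-q)\le3RD$ for $h\in H_B$. Hence $q$ is within partition rank $\poly(R)$ of an $H_B$-invariant form, by Theorem~\ref{thm:partial} if $z\in B$ and by Theorem~\ref{thm:main} for $|B|$ variables if $z\notin B$. Let $L_B(\ol q)$ be this form and extend linearly. As $\dim W_B\le D$, we obtain \eqref{eq:lift}.

The stabilizer of $B$ in $H$ acts trivially on both $W_B$ and $M(B)^{H_B}$. We may therefore make these choices for one $B$ in each $H$-orbit and set $L_{hB}=hL_Bh^{-1}$ for $h\in H$. Let $\beta$ be the form obtained from $\xi$ by applying $\bigotimes_{B\in\pi}L_B$ to each $\xi_\pi$, multiplying the factors together, and summing over $\pi$. Then $\beta$ is $H$-invariant and $\prank(\beta)\le k^kD^k$.

Finally, expand each $\xi_\pi$ in bases of the spaces $W_B$, and replace the basis vectors by representatives in $U_B$. This gives a preimage $\widetilde\xi\in\widetilde X$ of $\xi$. Exchanging the factors one at a time and using \eqref{eq:lift}, we see that $\beta-\mu\widetilde\xi$ is negligible. By \eqref{eq:kernel}, so is $c(g)-(g\mu\widetilde\xi-\mu\widetilde\xi)$. Hence $c(g)-(g\beta-\beta)$ is negligible.
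\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $k=2$. The form $\alpha(x,y)-\alpha(y,x)$ is alternating and has rank at most $r$. It therefore equals $\beta(x,y)-\beta(y,x)$ for a form $\beta$ of rank at most $r/2$, and $\alpha-\beta$ is symmetric.

Now let $k\ge3$. By Theorem~\ref{thm:partial}, we can change $\alpha$ by a form of partition rank $\poly(r)$ to make it $H$-invariant, and it remains $\poly(r)$-approximately symmetric. If $\chr\F=2$ and $k$ is odd, then $\sigma=k^{-1}\sum_{g\in G/H}g\alpha$ is symmetric and $\prank(\alpha-\sigma)\le\poly(r)$.

If $\chr\F\ne2$, we induct on $k$. The form $\alpha$ is $(\lambda,\poly(r))$-controlled for $\lambda=(k-1,1)$. Apply Proposition~\ref{prop:shape} once for each shape, in decreasing order. There are $O_k(1)$ steps, so the total change to $\alpha$ has partition rank $\poly(r)$. No shape is smaller than $(1,\ldots,1)$, so after the last step $g\alpha-\alpha=0$ for all $g\in G$.
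\end{proof}

\section{Counterexamples in every even order}\label{sec:counter}

In this section we prove Theorem~\ref{thm:counter}. Let $k=2m$ with $m\ge2$, and let $V=\F_2^n$. For $T\subseteq[k]$ write $T^c=[k]\setminus T$, and define the diagonal form and the ordered sum
\[\iota_T=\sum_{i=1}^n\prod_{t\in T}(x_t)_i,\qquad\tau_T=\sum_{1\le i<j\le n}\ \prod_{t\in T}(x_t)_i\prod_{t\in T^c}(x_t)_j.\]
We abbreviate $\iota_{[m]}$ to $\iota$. This is the total derivative of the non-classical polynomial of degree $m$ on $\F_2^n$ studied in \cite{BSST22}. For $y\in[k]$, let $\alpha_y$ be the sum of $\tau_T$ over all $m$-element sets $T$ containing $y$. The form in \eqref{eq:example} is $\alpha=\alpha_1$.

\begin{lemma}\label{lem:derivative}
For $g\in\Sym_{[k]}$ we have $g\alpha=\alpha_{g(1)}$. For $y\ne1$,
\begin{equation}\label{eq:difference}
\alpha_1+\alpha_y=\sum_{\substack{|T|=m\\1\in T,\ y\notin T}}\iota_T\,\iota_{T^c}.
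\end{equation}
In particular, $\alpha$ is $\binom{2m-2}{m-1}$-approximately symmetric.
\end{lemma}

\begin{proof}
The first statement follows from $g\tau_T=\tau_{gT}$. In $\alpha_1+\alpha_y$ the sets containing both $1$ and $y$ cancel, and the remaining sets come in complementary pairs. Each pair contributes
\[\tau_T+\tau_{T^c}=\iota_T\,\iota_{T^c}+\iota_{[k]}.\]
There are $\binom{2m-2}{m-1}$ pairs. This number is even because $m\ge2$, so the terms $\iota_{[k]}$ cancel.
\end{proof}

Here is the idea behind the lower bound. Suppose that $\alpha+\sigma$ is a short sum of products, with $\sigma$ symmetric. The Ramsey argument of \cite{BSST22} would let us assume that every factor is quasisymmetric. Such a factor takes the same value on an early and a late copy of a pattern, whereas $\alpha$ detects which copy comes first. What we need from homogeneity is only two inputs that the factors cannot distinguish, and linear algebra provides these with much better bounds. The inputs are built from the following lemma, a variant of \cite[Lemma~2.5]{GM19}.

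\begin{lemma}\label{lem:point}
Let $w_1,\ldots,w_K$ be multilinear forms, each in a non-empty proper subset of the variables $x_1,\ldots,x_m\in\F_2^n$. If $K<4^{-m}n$, then they have a common zero $u\in V^m$ with $\iota(u)=1$.
\end{lemma}

\begin{proof}
Let $Z\subseteq V^m$ be the common zero set. When we choose $x_1,\ldots,x_m$ in order, each form imposes at most one linear condition on its last variable. So $Z$ has density at least $2^{-K}$. Its indicator is a product $b_1\cdots b_m$ of $1$-bounded functions in which $b_j$ does not depend on $x_j$. If $\iota$ vanishes on $Z$, then $m$ applications of the Cauchy--Schwarz inequality give
\[2^{-K}\le\E\,b_1\cdots b_m(-1)^{\iota}\le\big(\E(-1)^\iota\big)^{2^{-m}}=(1-2^{1-m})^{n2^{-m}}\le2^{-4^{-m}n}.\]
This contradicts the hypothesis on $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Approximate symmetry was shown in Lemma~\ref{lem:derivative}. Let $\sigma$ be symmetric, and suppose that $\beta=\alpha+\sigma$ is a sum of $R$ products with two factors, where $R<2^{-m-1}\sqrt n-2^k$.

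Let $S=[m]$. We write a point of $V^k$ as $(u,v)$, where $u,v\in V^m$ are the variables in $S$ and in $S^c$. Call a product \emph{straight} if its type is $\{S,S^c\}$, and denote the straight products in our decomposition by $f_t(u)f_t'(v)$. Every other product has a factor whose set of variables contains neither $S$ nor $S^c$. Indeed, if one of its two blocks strictly contains $S$ or $S^c$, then the other block has this property. Let $\mc W$ consist of one such factor from each product that is not straight, together with the forms $\iota_T$ for all $m$-element sets $T\ne S,S^c$. Then $|\mc W|\le R+2^k$.

Put $N=2R+2$. We claim that there are $u_1,\ldots,u_N\in V^m$ with
\begin{equation}\label{eq:homogeneous}
\iota(u_a)=1\quad\text{for all }a,\qquad w(u_a,u_b)=0\quad\text{for all }w\in\mc W\text{ and }a\ne b.
\end{equation}
Suppose that $u_1,\ldots,u_{b-1}$ have been chosen. If $w\in\mc W$ depends on only one of its two arguments, we require it to vanish when that argument is $u_b$. Otherwise we require $w(u_a,u_b)=w(u_b,u_a)=0$ for all $a<b$. Each requirement is the vanishing of a multilinear form in a non-empty proper subset of the $m$ entries of $u_b$. The number of requirements is at most $2N|\mc W|\le4(R+2^k)^2<4^{-m}n$. So Lemma~\ref{lem:point} gives a suitable $u_b$, and the claim follows.

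For $a\ne b$, the products that are not straight vanish at $(u_a,u_b)$, and therefore
\begin{equation}\label{eq:straight}
\beta(u_a,u_b)=\sum_tf_t(u_a)f_t'(u_b).
\end{equation}
The permutation that exchanges $u$ and $v$ fixes $\sigma$ and sends $\alpha_1$ to $\alpha_{m+1}$. In \eqref{eq:difference} with $y=m+1$, every term except the one with $T=S$ vanishes at $(u_a,u_b)$, by \eqref{eq:homogeneous}. Hence
\begin{equation}\label{eq:swap}
\beta(u_a,u_b)+\beta(u_b,u_a)=\iota(u_a)\iota(u_b).
\end{equation}

Let $\Phi(u)$ be the vector that lists $\iota(u)$ and all the values $f_t(u)$ and $f_t'(u)$. It has at most $2R+1$ entries, so $\Phi(u_1),\ldots,\Phi(u_N)$ are linearly dependent over $\F_2$. Thus $\Phi(u_a)=\sum_{b\in J}\Phi(u_b)$ for some $a\in[N]$ and $J\subseteq[N]\setminus\{a\}$. By \eqref{eq:straight},
\[\sum_{b\in J}\beta(u_a,u_b)=\sum_tf_t(u_a)f_t'(u_a)=\sum_{b\in J}\beta(u_b,u_a).\]
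Summing \eqref{eq:swap} over $b\in J$ now gives $0=\iota(u_a)\sum_{b\in J}\iota(u_b)=\iota(u_a)^2=1$, a contradiction.
\end{proof}

\end{document}
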